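\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\head}[1]{\vspace{0.1in}\noindent\textbf{#1}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Short Proofs for the Complexity of Computing an\\ Equilibrium in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the work of Dobzinski, Fu, and Kleinberg on computing pure Nash
equilibria of simultaneous second price auctions. Their most involved theorem
says that with XOS bidders, finding a ``traditional'' equilibrium takes
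exponentially many value, demand, and XOS queries. We give a short,
self-contained proof. In our hard instances every query can be answered by
looking at a single bundle, and no isoperimetric inequality is needed. The
resulting bound for $m$ items, $\Omega(2^m/m^{3/2})$, is optimal up to a
polynomial factor.

We also shorten the proofs of their other two theorems: the algorithms for
submodular bidders and the communication lower bound for subadditive bidders.
\end{abstract}

\section{Introduction}

A simple way to run a combinatorial auction is to hold a second price auction
for each item, all at the same time. Christodoulou, Kov\'acs, and Schapira
\cite{CKS08} showed that with XOS bidders this game has pure equilibria without
overbidding, and that each of them attains at least half of the optimal
welfare. Dobzinski, Fu, and Kleinberg \cite{DFK14} asked how hard it is to find
such an equilibrium, and proved one theorem for each of three classes of
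valuations. The aim of this paper is to make the proofs simpler. Our main
target is the theorem on XOS valuations, but we prove all three, and we use no
result of \cite{DFK14}.

\head{The Setting.} There are $n$ bidders and a set $M$ of $m$ items. Bidder
$i$ has a monotone valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$. The
welfare of an allocation $(S_1,\ldots,S_n)$ is $\sum_i v_i(S_i)$. We write
$v(j|S)=v(S+j)-v(S)$, and $p(S)=\sum_{j\in S}p_j$ for a vector $p$. A valuation
is \emph{submodular} if $v(j|S)\geq v(j|T)$ for $S\subseteq T$,
\emph{subadditive} if $v(S\cup T)\leq v(S)+v(T)$, and \emph{XOS} if it is a
maximum of nonnegative additive functions, called clauses. A \emph{value query}
returns $v(S)$, a \emph{demand query} returns a bundle maximizing $v(S)-p(S)$,
and an \emph{XOS query} returns a clause that attains the maximum at $S$.

Each bidder $i$ places a bid $b_i(j)\geq 0$ on each item $j$. The item goes to
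a highest bidder, who pays the highest competing bid. Ties are broken
arbitrarily. Bidder $i$ \emph{does not overbid} if $b_i(S)\leq v_i(S)$ for all
$S$. By an \emph{equilibrium} we always mean a pure Nash equilibrium in which
nobody overbids.\footnote{It does not matter whether a deviating bidder may
overbid. The equilibria that we construct withstand all deviations, and the
deviations that we use to rule out equilibria do not overbid.}

\head{Our Goal: Simpler Proofs of Three Theorems.} The first theorem of
\cite{DFK14} turns any allocation into an equilibrium at no loss of welfare.

\head{Theorem:} For a constant number of submodular bidders, or any number of
budget additive bidders, polynomially many value queries suffice to find an
equilibrium whose welfare is at least that of a given allocation.

\vspace{0.1in}\noindent For a constant number of bidders, the original proof is
a double recursion over three procedures. We keep its idea of favoring the top
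competitor for an item, but use one loop and one potential: a binary word that
increases lexicographically. For budget additive bidders we only condense the
original argument.

\head{Theorem:} With subadditive bidders, finding an equilibrium takes
exponential communication, even under the promise that one exists.

\vspace{0.1in}\noindent The original reduction needs an exponentially large
system of set pairs with controlled intersections. We replace it by a
$3\times3$ grid of items.

\head{The Benefit of a Convex Kink.} The third theorem concerns
\emph{traditional} equilibria, in which each bidder bids on his own bundle
according to the clause returned by his XOS oracle, and bids zero elsewhere.
The dynamic of \cite{CKS08} ends in an equilibrium of this kind.

\head{Theorem:} A deterministic algorithm that always finds a traditional
equilibrium using value, demand, and XOS queries makes exponentially many
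queries, even for two identical XOS bidders.

\vspace{0.1in}\noindent The proof in \cite{DFK14} hides a local search problem
on the odd graph in the values of the bundles of size $(m+1)/2$. It builds a
valuation from four families of clauses. It then adapts a counting argument of
\cite{BDO12} to simulate a demand query by at most $1000m^{765}$ value queries.
Finally, it analyzes an adversary by means of an isoperimetric inequality for
odd graphs, proved by induction.\footnote{In the arXiv text, the induction ends
by bounding the maximum of $\ell\log\ell+(k-\ell)\log(k-\ell)$ by $k\log(k/2)$,
which is the minimum of this expression. Nothing here depends on that step.}

We keep this three-part plan and change the valuation. Our main observation is
that each hidden value should lie \emph{below} the average of the values one
item smaller and one item larger. Submodularity forbids such a kink, but XOS
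allows it. A hidden bundle can then be demanded only if it is exactly the set
of items priced below $\frac12$, so the counting argument disappears. The
characterization of equilibria reduces to a single inequality. In place of the
isoperimetric inequality, we use only that the odd graph is symmetric and has
small diameter.

Several ingredients are borrowed. Three-level valuations like ours, with the
hidden values above the average, appear in \cite{DFK14} in an example of slow
convergence. The adversary that retreats into a large connected component goes
back to Llewellyn, Tovey, and Trick \cite{LTT89}; the adversary of
\cite{DFK14} is of a similar kind. Averaging over shortest paths is a standard
tool for symmetric graphs \cite{BS92}. For later work on local search in the
odd graph and in auctions see \cite{BDO18,BDN18}, and for general graphs see
\cite{DR08,BCR23}. General bounds on local search could replace the third part
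of our proof, but we prove that part directly.

\section{Algorithms for Submodular Bidders}\label{sec:submodular}

We work with the stealing framework of \cite{DFK14}. By monotonicity we may
assume that every item has an owner. Suppose that each bidder $i$ has ordered
his bundle $S_i$. The \emph{price} of $j\in S_i$ is $p_j=v_i(j|P)$, where $P$
is the set of items preceding $j$ in $S_i$. Bidder $i$ can \emph{steal} an item
$j\notin S_i$ if $v_i(j|S_i)>p_j$.

\begin{claim}\label{claim:steal}
A steal increases the welfare. If no steal is possible, let each bidder bid the
prices on his own items and zero elsewhere. These bids form an equilibrium of
welfare at least $\sum_i v_i(S_i)$.
\end{claim}

\begin{proof}
In a steal the thief gains more than $p_j$, and by submodularity the owner
loses at most $p_j$.

By telescoping and submodularity, $p(S_i)=v_i(S_i)$ and $p(X)\leq v_i(X)$ for
$X\subseteq S_i$. So nobody overbids. Bidder $i$ pays nothing and wins all his
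items of positive price, which are worth at least $p(S_i)=v_i(S_i)$. If he
deviates and wins $X$, his profit is at most
$v_i(S_i)+\sum_{j\in X-S_i}(v_i(j|S_i)-p_j)\leq v_i(S_i)$.
\end{proof}

It remains to choose the orders so that there are few steals. Bidder $i$ is a
\emph{competitor} for $j$ if $v_i(\{j\})>0$. An instance is
\emph{$t$-restricted} if no item has more than $t$ competitors. One can always
take $t=n$.

\begin{theorem}\label{thm:submodular}
Starting from any allocation to submodular bidders, one can reach an
equilibrium of at least the same welfare using $\mathrm{poly}(m,n)$ operations
and value queries per steal, and at most
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\sum_i v_i(M)/\Delta$ steals, if all values are multiples of $\Delta$;
\item $O(n^2m^2)$ steals, if the bidders are budget additive;
\item $\binom{m+t-1}{t-1}-1<t\,m^{t-1}$ steals, if the instance is
$t$-restricted.
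\end{itemize}
\end{theorem}

The first bound holds for any choice of orders, since each steal adds at least
$\Delta$ to the welfare. The second is proved in Appendix~\ref{app:budget}. We
now prove the third.

\head{Few Competitors per Item.} Discard the items that have no competitor, and
move every item owned by a non-competitor to a competitor. This does not lower
the welfare.

The procedure prices the items one by one, and the order of pricing is the
order of each bundle. It maintains the set $F_i\subseteq S_i$ of priced items
of each bidder, a set $C_j$ of \emph{candidates} for each item, and a binary
word called the \emph{log}. Initially the sets $F_i$ and the log are empty, and
$C_j$ is the set of competitors for $j$. The \emph{leader} of an unpriced item
$j$ is the $i\in C_j$ that maximizes $v_i(j|F_i)$, with ties broken by index.

\head{The Rollback Procedure.} Repeatedly perform the first step that applies.
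\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If an unpriced item $j$ is owned by its leader $i$, set $p_j=v_i(j|F_i)$,
add $j$ to $F_i$, and append $1$ to the log.
\item If there are unpriced items, remove the leader of each unpriced item $j$
from $C_j$, and append a single $0$ to the log.
\item If some bidder $i$ can steal some item $j$, undo the logged steps, back
to and including the one that removed $i$ from $C_j$. Then give $j$ to $i$.
\item Stop.
\end{enumerate}

\begin{lemma}
The procedure is well defined and makes at most $\binom{m+t-1}{t-1}-1$ steals.
\end{lemma}

\begin{proof}
Step 2 never removes an owner, so the owner of $j$ stays in $C_j$. Consider a
steal of $j$ by $i$. Since $v_i(j|S_i)>0$, bidder $i$ is a competitor for $j$.
He was not in $C_j$ when $j$ was priced, since otherwise
$p_j\geq v_i(j|F_i)\geq v_i(j|S_i)$. So Step 3 is well defined.

The steps that survive the rollback neither price $j$ nor remove $i$ from
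$C_j$, so they are legal for the new allocation too. After the rollback, $i$ is
both the leader and the owner of $j$. The next bit written is therefore a $1$,
in the position where a $0$ stood before. Hence the \emph{complete} logs, those
in which all items are priced, increase lexicographically from each steal to
the next.

A complete log has $m$ ones. It has at most $t-1$ zeros, because the last item
to be priced loses a candidate at each zero and keeps its owner. Padding on the
right with zeros turns the complete logs into distinct words with $m$ ones and
$t-1$ zeros, and there are $\binom{m+t-1}{t-1}$ such words.
\end{proof}

Between two steals there are at most $m+t-1$ logged steps, each using $O(mn)$
value queries. Together with Claim~\ref{claim:steal}, this proves the third
bound.

\section{A Communication Bound for Subadditive Bidders}\label{sec:subadd}

\begin{theorem}
Deciding whether two subadditive bidders have an equilibrium takes
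$\Omega(2^m/\sqrt m)$ bits of communication. So does finding an equilibrium
(bids and allocation) under the promise that one exists. Both bounds hold even
if all values are in $\{0,1,2\}$.
\end{theorem}

We reduce from disjointness: two players hold subsets $\cA_1,\cA_2$ of an
$r$-element universe and must decide whether they intersect. This takes
$\Omega(r)$ bits \cite{KN97}. We encode the inputs by complementary bundles, as
Nisan and Segal \cite{NS06} do.

Arrange nine items in a $3\times3$ grid, and let $K$ be the set of the other
items. Fix disjoint sets $D_1,D_2$ of grid items, each containing one item from
every row and every column. The universe consists of the subsets of $K$ of size
$\lfloor|K|/2\rfloor$, so $r=\Omega(2^m/\sqrt m)$. Each bidder has a list of
\emph{targets}:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item for bidder 1, the three rows and the sets $D_1\cup X$ with $X\in\cA_1$;
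\item for bidder 2, the three columns and the sets $D_2\cup(K-Y)$ with
$Y\in\cA_2$.
\end{itemize}
A nonempty bundle is worth $2$ to a bidder if it contains one of his targets,
and $1$ otherwise. These valuations are monotone and subadditive. A row meets
every target of bidder 2, a column meets every target of bidder 1, and $X$ is
disjoint from $K-Y$ only when $X=Y$. So the bidders have disjoint targets if
and only if $\cA_1\cap\cA_2\neq\emptyset$.

\begin{claim}
If the bidders have disjoint targets then there is an equilibrium. Conversely,
in every equilibrium each bidder wins a target.
\end{claim}

\begin{proof}
Given disjoint targets, let each bidder bid $1/m$ on each item of his target
and zero elsewhere. Nobody overbids, and both get the largest possible profit,
$2$.

In any equilibrium $b_2(M)\leq2$, so some row $R$ has $b_2(R)\leq\frac23$.
Bidder 1 could bid $b_2(j)+\frac1{10}$ on each $j\in R$ and zero elsewhere.
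These bids sum to less than $1$, so he would not overbid, and his profit would
be at least $\frac43$. Hence his equilibrium bundle is worth more than $1$, and
it contains a target. The same argument with columns applies to bidder 2.
\end{proof}

This proves the first bound. For the second, take a protocol that finds an
equilibrium with $c$ bits whenever one exists. Run it for at most $c$ bits, and
accept if it outputs an allocation in which both bidders report holding a
target. This decides disjointness with $c+2$ bits.

\section{A Query Bound for XOS Bidders}\label{sec:xos}

\begin{definition}[\cite{DFK14}]
Fix an XOS oracle for each bidder. An equilibrium with allocation
$(S_1,\ldots,S_n)$ is \emph{traditional} if the bids of each bidder $i$ agree
on $S_i$ with the clause that his oracle returns for $S_i$, and are zero
outside $S_i$.
\end{definition}

\begin{theorem}\label{thm:xos}
Let $m=2h+1\geq5$ and $N=\binom m{h+1}$. A deterministic algorithm that always
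finds a traditional equilibrium for the given XOS oracles, using value, demand,
and XOS queries, makes at least $N/(2m)=\Omega(2^m/m^{3/2})$ queries in the
worst case. This holds even for two bidders with the same valuation and the
same oracles.
\end{theorem}

For even $m$, add a worthless item. The bound is optimal up to a factor of
$O(m^{3/2})$, since $O(2^m)$ XOS queries reveal the entire instance.

We first define the hard valuations and show that a traditional equilibrium
exposes a certain kind of bundle, a sink. We then show that each query looks at
no more than one hidden bundle. Finally, we show that finding a sink requires
looking at many.

\subsection{Proof part I: equilibria expose sinks}

A \emph{labeling} assigns to each bundle $S$ of size $h+1$ a number
$k_S\in(\frac14,\frac12)$ and an item $j_S\in S$. It defines the following
monotone valuation $v$, and for each bundle $S$ a clause $a_S$ that is zero
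outside $S$:
\[
\begin{array}{l|l|l}
 & v(S) & a_S \text{ on the items of } S\\ \hline
|S|\leq h & |S| & 1 \text{ on each item}\\
|S|=h+1 & h+k_S & k_S \text{ on } j_S, \text{ and } 1 \text{ on the others}\\
|S|\geq h+2 & h+1 & (h+1)/|S| \text{ on each item}
\end{array}
\]

\begin{claim}
The valuation $v$ is XOS, and $S\mapsto a_S$ is an XOS oracle for it.
\end{claim}

\begin{proof}
Clearly $a_S(S)=v(S)$. We need $a_S(X)\leq v(X)$ for all $X$, and by
monotonicity it suffices to consider $X\subsetneq S$. If $|X|\leq h$, this
holds because no coefficient exceeds $1$. If $|X|\geq h+2$, it holds because
$a_S(X)\leq h+1$. If $|X|=h+1$, then $|S|\geq h+2$, and
\[
a_S(X)\leq\frac{(h+1)^2}{h+2}=h+\frac1{h+2}\leq h+\frac14<v(X).\qedhere
\]
\end{proof}

Both bidders get this valuation and this oracle. For a bundle $S$ of size
$h+1$, its \emph{successor} is $\sigma(S)=(M-S)+j_S$, which also has size
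$h+1$. Call $S$ a \emph{sink} if $k_{\sigma(S)}\leq k_S$.

\begin{proposition}\label{prop:sink}
In every traditional equilibrium, one of the two bundles is a sink.
\end{proposition}

\begin{proof}
Let $R$ be the smaller bundle and $S$ the other one, so $|R|\leq h$. The holder
of $R$ pays nothing. Consider an item $j\notin R$ on which his rival bids
$p<1$, and let $\delta=(1-p)/m$. The holder of $R$ could bid $p+\delta$ on $j$,
$\delta$ on each item of $R$, and zero elsewhere. These bids sum to at most
$1$, so he would not overbid, and he would win $R+j$ and pay $p$. Since we are
at an equilibrium,
\begin{equation}\label{eq:steal}
v(j|R)\leq p .
\end{equation}
As $v(j|R)>0$, the rival bids positively on every item outside $R$, and so
$S=M-R$.\footnote{This also covers additional bidders whose valuations are
identically zero: they receive nothing.}

If $|R|<h$ then $|S|\geq h+2$. Every $j\in S$ then has $p<1$ and $v(j|R)=1$,
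contradicting \eqref{eq:steal}. So $|R|=h$ and $|S|=h+1$. For $j=j_S$ we have
$p=k_S$ and $v(j|R)=k_{\sigma(S)}$, and \eqref{eq:steal} says that $S$ is a
sink.
\end{proof}

\subsection{Proof part II: one probe per query}

A \emph{probe} of a bundle $S$ of size $h+1$ reveals its label $(k_S,j_S)$.

\begin{lemma}\label{lem:demand}
If a bundle $S$ of size $h+1$ maximizes $v(S)-p(S)$, then
$S=\{j: p_j<\frac12\}$.
\end{lemma}

\begin{proof}
Dropping an item $j\in S$ does not help, so $p_j\leq k_S<\frac12$. Adding an
item $j\notin S$ does not help, so $p_j\geq1-k_S>\frac12$.
\end{proof}

\begin{corollary}\label{cor:probe}
Each value, XOS, or demand query can be answered with at most one probe.
\end{corollary}

\begin{proof}
A value or XOS query to $S$ depends on no label except that of $S$. For a
demand query, probe $\{j:p_j<\frac12\}$ if it has size $h+1$. No other bundle
of this size is a maximizer, and the values of bundles of all other sizes are
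known. So we can list all the maximizers, and break ties by any fixed rule.
\end{proof}

\subsection{Proof part III: sinks are hard to find}

By Proposition~\ref{prop:sink} and Corollary~\ref{cor:probe},
Theorem~\ref{thm:xos} follows from the next lemma.

\begin{lemma}\label{lem:adversary}
A deterministic algorithm that finds a sink in every labeling makes at least
$N/(2m)$ probes in the worst case.
\end{lemma}

The \emph{odd graph} $G$ has the $N$ bundles of size $h+1$ as its vertices, and
two bundles are adjacent if they share exactly one item. The neighbors of $S$
are the bundles $(M-S)+j$ with $j\in S$. Thus, by choosing $j_S$, we can make
any neighbor of $S$ its successor.

\begin{proposition}\label{prop:giant}
The graph $G$ is connected. If $Q$ is a set of fewer than $N/(2m)$ vertices,
then $G-Q$ has a component with more than $N/2$ vertices.
\end{proposition}

\begin{proof}
For $j\in S$ and $j'\notin S$, the path $S,\ (M-S)+j,\ S-j+j'$ exchanges one
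item in two steps. Any vertex can be turned into any other by at most $h$
exchanges. So $G$ is connected, and a shortest path has at most $2h+1=m$
vertices.

Pick two vertices independently and uniformly, and then a uniformly random
shortest path between them. This distribution is invariant under permutations
of the items, so all vertices are equally likely to lie on the path, each with
probability at most $m/N$. The path therefore avoids $Q$ with probability more
than $\frac12$, and in that case its ends lie in the same component of $G-Q$.
If every component had at most $N/2$ vertices, the ends would share a component
with probability at most $\frac12$.
\end{proof}

There can be only one component with more than $N/2$ vertices; call it $L(Q)$.
By this uniqueness, $L(Q')\subseteq L(Q)$ whenever $Q\subseteq Q'$ and
$|Q'|<N/(2m)$.

\begin{proof}[Proof of Lemma~\ref{lem:adversary}]
Suppose that the algorithm always stops after fewer than $N/(2m)$ probes. The
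adversary fixes $N$ distinct numbers in $(\frac14,\frac12)$ and hands them out
in increasing order. He keeps the set $L$ of unlabeled vertices connected.
Initially $L$ contains all vertices.

To \emph{shrink} $L$ to a nonempty connected subset $L'$, he goes through
$L-L'$ from the farthest vertex from $L'$ to the nearest, with distances
measured inside $L$. Each vertex $S$ gets the next number as $k_S$, and its
successor is chosen to be a neighbor in $L$ that is one step closer to $L'$.
That neighbor is still unlabeled, so it will get a larger number. Hence $S$
will not be a sink.

When the algorithm probes $S$, let $Q$ be the set of vertices probed so far,
including $S$. The adversary shrinks $L$ to $L(Q)$. Now $S\notin L$, so $S$ has
a label, which he returns.

When the algorithm outputs a vertex, we still have $|L|>N/2>1$. The adversary
picks $z\in L$ different from the output, shrinks $L$ to $\{z\}$, and gives $z$
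the last number and any successor. The resulting labeling agrees with all his
answers, and no vertex other than $z$ is a sink. So the output is wrong.
\end{proof}

\appendix

\section{The Remaining Proof of Section~\ref{sec:submodular}}\label{app:budget}

We prove the second bound of Theorem~\ref{thm:submodular}. The algorithm and
the idea of its analysis are those of \cite{DFK14}. A budget additive bidder
has $v_i(S)=\min\{B_i,\sum_{j\in S}w_{ij}\}$, where $w_{ij}=v_i(\{j\})$.

Start with arbitrary orders, and let a thief put the stolen item last in his
order. By submodularity no price ever falls, and the price of the stolen item
strictly rises. Call a steal of $j$ \emph{special} if just before it
$p_j\in\{0,w_{1j},\ldots,w_{nj}\}$. There are at most $(n+1)m$ special steals.

Suppose that $i$ loses $j$ in a steal that is not special, and let $P$ be the
set of items that preceded $j$ in his order. Since $v_i(j|P)=p_j>0$, the set
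$P$ does not exhaust his budget. So each $\ell\in P$ has price $w_{i\ell}$, and
keeps this price for as long as $i$ owns it. Hence $i$ keeps all of $P$ until
the next special steal. Until then his marginal value for $j$ is at most
$v_i(j|P)$, which is below the new price of $j$, so he does not regain $j$.

Thus, in a run of steals none of which is special, each bidder loses each item
at most once. Such a run has length at most $nm$, and the total number of
steals is $O(n^2m^2)$.

\end{document}
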